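\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\minim{\mathop{\hbox{minimize}}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{The Sharp Restricted Isometry Threshold for Recovering Signals Using Partial Support Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which restricted isometry constants guarantee recovery by weighted $\ell_1$ minimization. For arbitrary weights and any $\delta\in(0,1)$ we give an explicit number $\Phi(\delta)$ such that $\delta_s<\delta$ implies stable and robust recovery when $s\ge\Phi(\delta)+3/5$, while some matrix with $\delta_s\le\delta$ fails when $s\le\Phi(\delta)-1/4$. The term $3/5$ is needed only when $\delta<\min\{1/2,2/s\}$. For a single support estimate this yields the sharp bound on $\delta_{tk}$ for every order $t$, every weight, and every size and accuracy of the estimate. The bound is strictly better than that of Chen, Li and Wu, apart from a few explicit cases in which the two agree. We also find the weight that gives the weakest condition, and show that weighting can weaken the condition even when less than half of the estimate is correct.
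\end{abstract}

\section{Introduction}

Compressed sensing \cite{Donoho,CRT} is concerned with reconstructing a sparse or nearly sparse signal $x\in\R^N$ from measurements
\[
y=Ax+e,\qquad \|e\|_2\le\epsilon,
\]
where $A$ is an $n\times N$ matrix with $n<N$. The standard decoder returns a vector of least $\ell_1$ norm among those consistent with the data. It succeeds when $A$ is close to an isometry on sparse vectors, and the work of Cai and Zhang \cite{CZ} and of Zhang and Li \cite{ZL} tells us exactly how close it must be. This paper answers the same question for decoders that use prior information about the support of $x$.

\subsection{Compressed sensing with prior support information}

Prior information is usually built into the decoder through weights $\w_i\ge0$, with small weights on the entries that are believed to be large. One then solves
\begin{equation}\label{eq:wl1}
\minim_{z}\ \|z\|_{1,\w}:=\sum_i\w_i|z_i|\quad\text{subject to}\quad\|Az-y\|_2\le\epsilon .
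\end{equation}
The basic model is that of Friedlander, Mansour, Saab and Y{\i}lmaz \cite{FMSY}. Let $T_0$ be the support of a best $k$-term approximation $x_k$ of $x$, let $\Tt$ be an estimate of $T_0$, and put
\begin{equation}\label{eq:model}
|\Tt|=\rho k,\qquad|\Tt\cap T_0|=\alpha\rho k,\qquad
\w_i=\begin{cases}\omega,&i\in\Tt,\\1,&i\notin\Tt,\end{cases}
\end{equation}
with $0\le\omega\le1$. Thus $\rho$ is the relative size of the estimate and $\alpha$ is its accuracy.

\subsection{Previous Work}

Recovery with partially known support goes back to von Borries et al.\ \cite{Borries}, Vaswani and Lu \cite{VL}, and Khajehnejad et al.\ \cite{KXAH}. Friedlander et al.\ \cite{FMSY} proved that \eqref{eq:wl1} is stable and robust in the model \eqref{eq:model} under a restricted isometry property (RIP). For $\omega<1$ their condition is weaker than its unweighted counterpart exactly when $\alpha>1/2$. They left open how $\omega$ should be chosen.

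Chen, Li and Wu \cite{CLW} relaxed this condition considerably by adapting the method of Cai and Zhang. Their result, recalled in Theorem~\ref{thm:old}, is the closest to ours and is the best high-order condition that we know of. Ge, Chen and Ng extended it to weighted $\ell_p$ minimization \cite{GCN20,GCN24} and gave sufficient conditions of low order \cite{GCN21}. Chen and Li \cite{CL} gave a condition that also involves restricted orthogonality constants. Needell, Saab and Woolf \cite{NSW} extended the theorem of \cite{FMSY} to arbitrarily many distinct weights.

Outside the RIP framework, Mansour and Saab \cite{MS} characterized exact recovery by a null space property, and the choice of weights for Gaussian matrices is studied in \cite{KXAH,Flinth}.

Finally, Traonmilin, Gribonval and Vaiter \cite{TGV} bracket the sharp RIP constant of a general convex regularizer between a sufficient constant and a necessary constant that comes from projections with a one-dimensional kernel. They note that finding a closed form is open, even for sparse models. For the unweighted LASSO, the sharp threshold was recently obtained by R.~Y.~Zhang \cite{RYZ}.

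\subsection{Contributions}

We prove a recovery guarantee for \eqref{eq:wl1} with arbitrary weights (Theorem~\ref{thm:main}) and a converse (Theorem~\ref{thm:converse}). The RIP orders in the two statements differ by less than one. In the model \eqref{eq:model} they give the sharp bound on $\delta_{tk}$ for all $t$, $\omega$, $\alpha$ and $\rho$. For example, when $\rho=1$ and $\omega=0$ the sharp condition of order $2k$ is
\[
\delta_{2k}<\frac{1+\alpha}{2}.
\]
At $\alpha=0.7$ this bound is $0.85$, compared with $0.477$ in \cite{FMSY} and $0.791$ in \cite{CLW}. We also compute the optimal $\omega$, and show that at RIP level $\delta$ the accuracy above which weighting helps is $\min\{1/2,1-\delta\}$.

The proof uses the sparse representation of a polytope from \cite{CZ,XX} and adds two ideas. First, the error vector is split at a level determined by the vector itself, without reference to $k$, $T_0$ or the weights. Second, a quadratic identity lets one coordinate be shared fractionally between the two parts.

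Section~\ref{sec:overview} recalls the known guarantees. Section~\ref{sec:main} states our results and compares them with earlier ones, and Section~\ref{sec:num} evaluates the bounds. The proofs are in Sections~\ref{sec:proof} and \ref{sec:rest}.

\section{Compressed Sensing Overview}\label{sec:overview}

We write $z_S$ for the vector that agrees with $z$ on $S$ and vanishes elsewhere. Throughout, the RIP order $s=tk$ is an integer with $s\ge2$.

\begin{defn}
The restricted isometry constant $\delta_s$ of $A$ is the least $\delta\ge0$ for which $\bigl|\|Au\|_2^2-\|u\|_2^2\bigr|\le\delta\|u\|_2^2$ whenever $u$ has at most $s$ nonzero entries.
\end{defn}

The next two theorems are quoted only for comparison.

\begin{thm}[Cai, Zhang \cite{CZ}; Zhang, Li \cite{ZL}]\label{thm:CZ}
Unweighted $\ell_1$ minimization recovers all $k$-sparse signals, stably and robustly, if $\delta_{tk}<\sqrt{(t-1)/t}$ with $t\ge4/3$, or if $\delta_{tk}<t/(4-t)$ with $t<4/3$. Neither bound can be increased uniformly in $k$.
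\end{thm}

In the model \eqref{eq:model}, put
\[
\gamma=\omega+(1-\omega)\sqrt{1+\rho-2\alpha\rho},\qquad
d=\begin{cases}\max\{1,\,1+\rho-2\alpha\rho\},&\omega<1,\\1,&\omega=1.\end{cases}
\]

\begin{thm}[Friedlander et al.\ \cite{FMSY}; Chen, Li, Wu \cite{CLW}]\label{thm:old}
Suppose either that
\begin{equation}\label{eq:FMSY}
\gamma^2(1+\delta_{ak})<a\,(1-\delta_{(a+1)k})
\end{equation}
for some $a\in\frac1k\mathbb Z$ with $a>1$ and $a\ge(1-\alpha)\rho$ \cite{FMSY}, or that
\begin{equation}\label{eq:CLW}
\delta_{tk}<\delta_{\rm CLW}:=\sqrt{\frac{t-d}{t-d+\gamma^2}}
\end{equation}
for some $t>d$ \cite{CLW}. Then, with explicit constants $C_0'$ and $C_1'$, every solution $x^*$ of \eqref{eq:wl1} satisfies
\begin{equation}\label{eq:olderr}
\|x^*-x\|_2\le C_0'\epsilon+C_1'k^{-1/2}\bigl(\omega\|x-x_k\|_1+(1-\omega)\|x_{\Tt^c\cap T_0^c}\|_1\bigr).
\end{equation}
\end{thm}

\section{Sharp recovery conditions with partial support estimation}\label{sec:main}

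\subsection{Weighted $\ell_1$ minimization with arbitrary weights}

For $\delta\in(0,1)$ put $\theta=2\delta/(1+\delta)$, and define the convex nondecreasing function
\begin{equation}\label{eq:phi}
\varphi(v)=\begin{cases}
0,&v\le-1,\\
\theta(1+v),&-1\le v\le(1-\delta)/\delta,\\
1+\dfrac{\delta^2v^2}{1-\delta^2},&v\ge(1-\delta)/\delta .
\end{cases}
\end{equation}
Given any $\w\in[0,\infty)^N$ and any set $T_0\subseteq\{1,\dots,N\}$, let
\[
\Phi(\delta,\lambda)=\sum_{i\in T_0}\varphi(\lambda\w_i)+\sum_{i\notin T_0}\varphi(-\lambda\w_i),
\qquad\Phi(\delta)=\min_{\lambda\ge0}\Phi(\delta,\lambda).
\]
The minimum exists because $\Phi(\delta,\cdot)$ is continuous and either tends to infinity or is eventually constant. The parameter $\lambda$ accounts for the fact that rescaling $\w$ does not change \eqref{eq:wl1}.

\begin{thm}\label{thm:main}
Let $s\ge2$ be an integer, $\delta\in(0,1)$ and $\lambda\ge0$. Put $\iota=0$ if $\delta\ge\min\{1/2,2/s\}$, and $\iota=3/5$ otherwise. Suppose that
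\begin{equation}\label{eq:cond}
\Phi(\delta,\lambda)\le s-\iota\qquad\text{and}\qquad\delta_s<\delta .
\end{equation}
Then for every $x\in\R^N$ and $\|e\|_2\le\epsilon$, every solution $x^*$ of \eqref{eq:wl1} satisfies
\begin{equation}\label{eq:err}
\|x^*-x\|_2\le C_0\,\epsilon+C_1\,s^{-1/2}\|x_{T_0^c}\|_{1,\w},
\end{equation}
where
\[
C_0=\frac{2\sqrt{\delta(1+\delta_s)}}{\delta-\delta_s},\qquad
C_1=\frac{4\lambda\,\delta^{3/2}}{(\delta-\delta_s)\sqrt{1-\delta}} .
\]
\end{thm}

\begin{thm}\label{thm:converse}
If $\Phi(\delta)\ge s+\theta/4$, then there are an $(N-1)\times N$ matrix $A$ with $\delta_s\le\delta$ and a vector $x$ with support $T_0$ that is not the unique solution of \eqref{eq:wl1} for $y=Ax$ and $\epsilon=0$.
\end{thm}

\begin{rem}
The orders covered by neither theorem lie in the interval $(\Phi(\delta)-\theta/4,\ \Phi(\delta)+\iota)$, which contains at most one integer. Sharpness here refers to conditions on a single constant $\delta_s$, as it does in Theorem~\ref{thm:CZ}. It is not a statement about the number of random measurements.
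\end{rem}

\subsection{Weighted $\ell_1$ minimization with estimated support}

In the model \eqref{eq:model} we have $\|x_{T_0^c}\|_{1,\w}=\omega\|x-x_k\|_1+(1-\omega)\|x_{\Tt^c\cap T_0^c}\|_1$. Hence \eqref{eq:err} with $s=tk$ has exactly the form \eqref{eq:olderr}. Define
\begin{gather*}
F(\delta,\lambda)=\alpha\rho\,\varphi(\lambda\omega)+(1-\alpha)\rho\,\varphi(-\lambda\omega)+(1-\alpha\rho)\,\varphi(\lambda),\\
t^*(\delta)=\min_{\lambda\ge1}F(\delta,\lambda),\qquad
\delta^*(t)=\sup\{\delta\in(0,1):t^*(\delta)\le t\}.
\end{gather*}
Since $F(\delta,1)\to0$ as $\delta\to0$, we have $\delta^*(t)>0$ for all $t>0$.

\begin{cor}\label{cor:two}
Fix $t>0$, $\omega$, $\alpha$ and $\rho$, and consider $k$ for which $tk\ge2$, $\rho k$ and $\alpha\rho k$ are integers.
\begin{enumerate}[(i)]
\item Suppose that $\delta^*(t)>1/2$ or $k>2/(t\delta^*(t))$. If $\delta_{tk}<\delta^*(t)$, then \eqref{eq:olderr} holds with constants that depend only on $t,\omega,\alpha,\rho$ and $\delta_{tk}$.
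\item Let $\delta^*(t)<\delta<1$. For all large $k$ and all $N\ge(1+\rho+\frac1{1-\delta})k$, there is a matrix with $\delta_{tk}\le\delta$ for which noise-free recovery fails for some $k$-sparse signal satisfying \eqref{eq:model}.
\end{enumerate}
\end{cor}

Thus any sufficient condition of the form $\delta_{tk}<c(t,\omega,\alpha,\rho)$ for \eqref{eq:wl1}, including the $p=1$ cases of \cite{GCN20,GCN21,GCN24}, must have $c\le\delta^*(t)$.

\begin{rem}
The right derivative of the convex function $F(\delta,\cdot)$ at $1$ is at least $\theta(1-\alpha\rho+(2\alpha-1)\rho\omega)$. This is nonnegative if $\alpha\ge1/2$, if $\omega=0$, or if $\Tt$ has at most $k$ wrong indices. In these cases $t^*(\delta)=F(\delta,1)$, that is,
\begin{equation}\label{eq:explicit}
t^*(\delta)=\begin{cases}
\theta\bigl(2-(1-\omega)(2\alpha-1)\rho\bigr),&\delta\le\frac12,\\[1ex]
\dfrac{1-\alpha\rho}{1-\delta^2}+\theta\rho\bigl(1+(2\alpha-1)\omega\bigr),&\frac12\le\delta\le\frac1{1+\omega},\\[2ex]
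1+\dfrac{\delta^2\bigl(1-(1-\omega^2)\alpha\rho\bigr)}{1-\delta^2}+\theta(1-\omega)(1-\alpha)\rho,&\delta\ge\frac1{1+\omega}.
\end{cases}
\end{equation}
On each piece, $t^*(\delta)=t$ is an equation of degree at most two in $\delta$.
\end{rem}

\begin{rem}
For $\omega=1$ we get $t^*(\delta)=\varphi(1)$, which gives both branches of Theorem~\ref{thm:CZ} from one argument. The exception is the range $t/(4-t)<\min\{1/2,2/(tk)\}$ of very low orders. There we lose $3/5$ in the order, and \cite{ZL} does not.
\end{rem}

\subsection{Comparison to earlier weighted $\ell_1$ guarantees}

For $\gamma>0$, the number $\delta_{\rm CLW}$ is the solution of $d+\gamma^2\delta^2/(1-\delta^2)=t$.

\begin{prop}\label{prop:compare}
In the model \eqref{eq:model} the following hold.
\begin{enumerate}[(i)]
\item $F(\delta,1)\le d+\gamma^2\delta^2/(1-\delta^2)$ for all $\delta\in(0,1)$.
\item If $\omega<1$, $\rho>0$ and $t>d$, then $\delta^*(t)>\delta_{\rm CLW}$, except possibly when $\alpha=\rho=1$ or $(\alpha,t)=(1/2,4/3)$.
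\item For every $k$, each of \eqref{eq:FMSY} and \eqref{eq:CLW} implies \eqref{eq:cond} for some $\delta$, with $\lambda=1$, $\iota=0$, and $s=(a+1)k$ or $s=tk$ respectively.
\end{enumerate}
\end{prop}

\begin{rem}
The preprint version of \cite{CLW} asserts in its Theorem~3.2 that \eqref{eq:CLW} is sharp when $d=1$ and $t$ is large enough. By (ii), this cannot hold in general when $\omega$, $\alpha$ and $\rho$ are prescribed. One source of slack is easy to see when $\alpha=1$ and $0<\omega,\rho<1$: the Cauchy--Schwarz inequality gives $\|z_{T_0}\|_{1,\w}\le\sqrt{(1-(1-\omega^2)\rho)k}\,\|z_{T_0}\|_2$, and this factor is smaller than $\gamma\sqrt k$.
\end{rem}

\begin{rem}
The noise constant in \cite{CLW} is $2\sqrt2\,\delta_{\rm CLW}\sqrt{1+\delta_s}/(\delta_{\rm CLW}-\delta_s)$. Our $C_0$ at $\delta=\delta_{\rm CLW}$ is this number divided by $\sqrt{2\delta_{\rm CLW}}$, so it is smaller when $\delta_{\rm CLW}>1/2$. It decreases further as $\delta$ increases. We do not claim that $C_1$ is always smaller than the earlier constants.
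\end{rem}

\subsection{Comparison to standard $\ell_1$ recovery}

Because the thresholds with and without weights are both sharp, we can say exactly when weighting helps in the RIP sense.

\begin{prop}\label{prop:opt}
Fix $\delta\in(0,1)$, $\rho>0$ and $\alpha$. Over $\omega\in[0,1]$, the required order $t^*(\delta)$ is minimized at
\[
\omega_{\rm opt}=\begin{cases}0,&\alpha\ge1/2,\\[0.5ex]
\min\Bigl\{1,\dfrac{(1-\alpha)(1-\delta)}{\alpha\delta}\Bigr\},&\alpha<1/2,\end{cases}
\]
with $\omega_{\rm opt}=1$ if $\alpha=0$. The minimum is strictly smaller than the unweighted value $\varphi(1)$ if and only if $\alpha>\min\{1/2,1-\delta\}$.
\end{prop}

At the unweighted threshold $\delta=1/\sqrt2$ of order $2k$, any accuracy above $29.3\%$ is therefore useful, and for $1-\delta<\alpha<1/2$ the best weight lies strictly between $0$ and $1$. Neither effect is visible in \eqref{eq:FMSY} or \eqref{eq:CLW}, although good performance of intermediate weights was observed experimentally in \cite{FMSY}. There is no conflict with the $50\%$ threshold in \cite{MS}. The condition there is uniform over all estimates with a given number of errors, whereas we fix both $\rho$ and $\alpha$.

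\subsection{The zero weight case: $\omega=0$}

Let $u=|T_0\setminus\Tt|$ be the number of missed indices. For $\omega=0$ and $\delta\ge1/2$, Theorem~\ref{thm:main} guarantees recovery whenever
\[
\delta_s<\delta\qquad\text{and}\qquad s\ge\frac{2\delta}{1+\delta}\,|\Tt|+\frac{u}{1-\delta^2}.
\]
If $|\Tt|=|T_0|=k$, $u\ge1$ and $s=2k$, then equality holds at $\delta=1-u/(2k)$. The condition
\[
\delta_{2k}<1-\frac{u}{2k}=\frac{1+\alpha}{2}
\]
is thus sufficient for every $k$, and it is sharp by Corollary~\ref{cor:two}. The corresponding bound in \cite{FMSY} is $(1+2\sqrt{u/k})^{-1}$, and the one in \cite{CLW} is $(1+2u/k)^{-1/2}$ for $u\le k/2$.

\section{Numerical Examples}\label{sec:num}

Table~\ref{tab} evaluates three bounds on $\delta_{2k}$ for $\rho=1$: the bound $(1+\sqrt2\gamma)^{-1}$ stated in \cite{FMSY}, the bound \eqref{eq:CLW}, and the sharp bound obtained from \eqref{eq:explicit}. As an instance of Proposition~\ref{prop:opt}, take $\alpha=0.4$ and $\omega=0.6$. Then $\delta^*(2)\approx0.720$ exceeds the unweighted threshold $0.707$, while $\delta_{\rm CLW}\approx0.653$ falls below it.

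\begin{table}[ht]
\centering
\begin{tabular}{|c|ccc|ccc|}
\hline
&\multicolumn{3}{c|}{$\omega=0$}&\multicolumn{3}{c|}{$\omega=1/2$}\\
$\alpha$&\cite{FMSY}&\cite{CLW}&$\delta^*(2)$&\cite{FMSY}&\cite{CLW}&$\delta^*(2)$\\\hline
0.3&0.374&0.548&0.650&0.393&0.579&0.692\\
0.5&0.414&0.707&0.750&0.414&0.707&0.746\\
0.7&0.477&0.791&0.850&0.443&0.748&0.804\\
0.9&0.613&0.913&0.950&0.494&0.810&0.864\\\hline
\end{tabular}
\caption{Upper bounds on $\delta_{2k}$ that guarantee recovery when $\rho=1$.}
\label{tab}
\end{table}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use the identities $1-\theta=\frac{1-\delta}{1+\delta}$, $2-\theta=\frac2{1+\delta}$ and $\frac{4(1-\theta)}{\theta^2}=\frac{1-\delta^2}{\delta^2}$, and two known facts.
\begin{enumerate}[(F1)]
\item If $|\supp u\cup\supp v|\le s$, then $|\ip{Au}{Av}-\ip uv|\le\delta_s\|u\|_2\|v\|_2$.
\item Let $j\ge1$ be an integer, $\|v\|_1\le1$ and $\|v\|_\infty\le1/j$. Then $v=\Ex\zeta$ for a finitely valued random vector $\zeta$ that is $j$-sparse, is supported in $\supp v$, and has $\|\zeta\|_2^2\le1/j$.
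\end{enumerate}
Fact (F1) holds because the principal submatrices of $A^TA-I$ of size at most $s$ have norm at most $\delta_s$. Fact (F2) follows from \cite[Lemma~1.1]{CZ}; see also \cite{XX}.

Put $h=x^*-x$ and $E=2\lambda\|x_{T_0^c}\|_{1,\w}$. Feasibility gives $\|Ah\|_2\le2\epsilon$. Since $\|x+h\|_{1,\w}\le\|x\|_{1,\w}$, the triangle inequality gives
\begin{equation}\label{eq:cone}
\lambda\bigl(\|h_{T_0^c}\|_{1,\w}-\|h_{T_0}\|_{1,\w}\bigr)\le E .
\end{equation}
We show that \eqref{eq:cond} and \eqref{eq:cone} imply
\begin{equation}\label{eq:goal}
\|h\|_2\le\frac{\sqrt\delta}{\delta-\delta_s}\Bigl(\sqrt{1+\delta_s}\,\|Ah\|_2+\frac{2\delta E}{\sqrt{(1-\delta)s}}\Bigr),
\end{equation}
which yields \eqref{eq:err}. We may assume that $h\ne0$.

\subsection{Choosing the splitting level}

The function
\[
G(\ell)=\sum_{i:\,|h_i|>\ell}\Bigl(1+(1-\theta)\frac{h_i^2}{\ell^2}\Bigr),\qquad\ell>0,
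\]
is nonincreasing and right continuous. It tends to infinity as $\ell\to0$ and vanishes for large $\ell$. Hence there is a smallest $\ell>0$ with $G(\ell)\le s$. Both \eqref{eq:cone} and \eqref{eq:goal} are homogeneous in $(h,E)$, so we may assume that $\ell=1$.

Let $\nu$ be the number of indices with $|h_i|=1$. The left limit of $G$ at $1$ is $G(1)+(2-\theta)\nu\ge s$. We can therefore write $s-G(1)=(2-\theta)(\nu_0+\eta)$ with an integer $\nu_0\ge0$, $\eta\in[0,1)$ and $\nu_0+\eta\le\nu$. Let $H$ consist of all indices with $|h_i|>1$ and of $\nu_0$ indices with $|h_i|=1$. If $\eta>0$, there is a further index $i_0\notin H$ with $|h_{i_0}|=1$, and we set $f=h_{\{i_0\}}$. If $\eta=0$, we set $f=0$.

With $X=\|h_H\|_2^2$ and $b=s-|H|$, the construction gives
\begin{equation}\label{eq:balance}
b=(1-\theta)X+(2-\theta)\eta,\qquad\text{equivalently}\qquad(1+\delta)b=(1-\delta)X+2\eta .
\end{equation}
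The set $H$ is not empty, because $(2-\theta)\eta<2\le s$. So $b$ is an integer with $1\le b\le s-1$, and $X\ge|H|\ge1$. Substituting $X\ge s-b$ in \eqref{eq:balance}, we obtain
\begin{equation}\label{eq:blow}
b-\eta\ge(1-\delta)s/2 .
\end{equation}

\subsection{Using the weights}

Let $g(u)=\theta u$ for $0\le u\le1$, and $g(u)=1-(1-\theta)u^2$ for $u\ge1$. Maximizing over the two pieces shows that
\begin{equation}\label{eq:conj}
\varphi(v)=\max_{u\ge0}\ \bigl(g(u)+\theta vu\bigr).
\end{equation}
The maximizers are $u=0$ if $v<-1$, all $u\in[0,1]$ if $v=-1$, and $u=\max\{1,\delta v/(1-\delta)\}$ if $v>-1$.

Apply \eqref{eq:conj} with $u=|h_i|$, taking $v=\lambda\w_i$ on $T_0$ and $v=-\lambda\w_i$ off $T_0$. Summing and using \eqref{eq:cond} and \eqref{eq:cone}, we get $\sum_ig(|h_i|)\le s-\iota+\theta E$. The left side equals $|H|-(1-\theta)X+\theta\|h_{H^c}\|_1$. Therefore
\begin{equation}\label{eq:tail}
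\theta\|h_{H^c}\|_1\le b+(1-\theta)X-\iota+\theta E .
\end{equation}
The weights and the set $T_0$ play no further role.

\subsection{The main inequality}

We define a part $c$ of $h$, a test vector $p$, and positive numbers $P$ and $R$ in three cases.
\begin{itemize}
\item Case I, $\eta=0$: \ $c=p=h_H$, \ $P=X$, \ $R=2b/\theta$.
\item Case II, $\eta>0$, $b\ge2$ and $\iota=3/5$: \ $c=p=h_H+f$, \ $P=X+1$, \ $R=\frac2\theta\sqrt{(1-\theta)P(b-1)}$.
\item Case III, $\eta>0$, and $b=1$ or $\iota=0$: \ $c=h_H+f$, \ $p=h_H+\eta f$, \ $P=X+\eta$, \ $R=((1+\delta)b-\eta-\delta)/\delta$.
\end{itemize}
In each case $p$ is $s$-sparse and $\|p\|_2^2\le P$. The remainder $r=h-c$ vanishes on $\supp c$ and has $\|r\|_\infty\le1$.

\begin{lem}\label{lem:key}
In all three cases:
\begin{enumerate}[(a)]
\item $\|r\|_1\le R+E$;
\item $\|c\|_2^2+R\le P/\delta$;
\item $R\ge(1-\delta)s/(4\delta)$, and $R\ge b$ if $b\ge2$;
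\item if $r'=\tau r$ with $0\le\tau\le1$ and $\|r'\|_1\le R$, then $\ip{Ap}{A(c+r')}\ge(1-\delta_s/\delta)P$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof in Cases I and II]
Put $j=b$ in Case I and $j=b-1$ in Case II, and let $\mu=(1-\theta)P$. Then $c$ is $(s-j)$-sparse and $P=\|c\|_2^2$. By \eqref{eq:balance}, $\mu=j$ in Case I, and $\mu=j+(2-\theta)(1-\eta)\in(j,j+2)$ in Case II. In both cases $\theta R=2\sqrt{\mu j}$, and \eqref{eq:tail} reads
\[
\theta\|r\|_1\le j+\mu-\iota+\theta E=\theta(R+E)+(\sqrt\mu-\sqrt j)^2-\iota .
\]
The square is zero in Case I and at most $(\sqrt3-1)^2<3/5$ in Case II. This proves (a). Part (b) follows from $R\le2\mu/\theta=(1-\delta)P/\delta$. Part (c) follows from $R\ge2j/\theta\ge b/\theta$, \eqref{eq:blow} and $\theta\le\min\{1,2\delta\}$.

Part (d) is, in these two cases, a form of the estimate of Cai and Zhang \cite{CZ}. Since $R\ge j$, (F2) gives $r'/R=\Ex\zeta$ with $\zeta$ being $j$-sparse. The vector $c+R\zeta$ is $s$-sparse, and $\|c+R\zeta\|_2^2\le P+R^2/j=P/\delta^2$. By (F1), $\ip{Ac}{A(c+R\zeta)}\ge P-\delta_sP/\delta$. Taking expectations proves (d).
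\end{proof}

\begin{proof}[Proof in Case III]
By \eqref{eq:balance},
\[
\theta R=b+(1-\theta)X-\theta,\qquad X+1+R=\frac P\delta,\qquad K:=X+b=\frac{2P}{1+\delta}.
\]
The first identity and \eqref{eq:tail} give (a), and the second gives (b). For (c), note that $\delta R=(b-\eta)+\delta(b-1)\ge(1-\delta)s/2$, and that $\delta(R-b)=b-\eta-\delta>0$ if $b\ge2$. We prove (d) in three steps.

\emph{Step 1: an identity.} Define the quadratic form
\[
Q(u,v)=(\eta+\delta-2\theta\eta)u^2+2\bigl((\eta+\delta)(b-1)-\theta\eta R\bigr)uv+(\eta+\delta)(b-1)^2v^2 .
\]
For all real $z_0,z_1,z_2$ we claim that
\begin{multline}\label{eq:identity}
(1-\eta)(Xz_0+bz_2)^2+(\eta+\delta)\bigl(Xz_0+z_1+(b-1)z_2\bigr)^2-2\theta(Xz_0+\eta z_1)(Xz_0+z_1+Rz_2)\\
=(1-\eta)b^2(z_2-z_0)^2+Q(z_1-z_0,\,z_2-z_0).
\end{multline}
At the point $(1,1,1)$ the four linear forms on the left equal $K$, $K$, $P$ and $P/\delta$. Since $\theta P=\delta K$, half the gradient of the left side at this point has the components
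\[
X\bigl((1+\delta)K-K-\delta K\bigr),\qquad(\eta+\delta)K-\eta K-\delta K,\qquad\bigl((1+\delta)b-\eta-\delta\bigr)K-\delta KR .
\]
All three vanish. So the left side, like the right side, is invariant under translation along $(1,1,1)$. The two sides agree when $z_0=0$, and \eqref{eq:identity} follows.

The identity remains valid for vectors if products are read as inner products. Let $B$ be either $A$ or the identity matrix $I$, put $\bar h=h_H/X$, and substitute $z_0=B\bar h$, $z_1=Bf$ and $z_2=Br'/R$.

Let $\zeta$ and $\zeta'$ be random vectors with mean $r'/R$, given by (F2) for $j=b$ and $j=b-1$ respectively. For $b\ge2$ they exist because $R\ge b$. For $b=1$, $\zeta$ exists because $\|r'/R\|_\infty\le\|r'/R\|_1\le1$, and we take $\zeta'=\zeta$. Replace $r'/R$ by $\zeta$ in the first term on each side of \eqref{eq:identity}, replace it by $\zeta'$ in the second term on each side, and take expectations. Both sides increase by the same amount, namely
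\[
(1-\eta)b^2\,\Ex\|B(\zeta-\Ex\zeta)\|_2^2+(\eta+\delta)(b-1)^2\,\Ex\|B(\zeta'-\Ex\zeta')\|_2^2 .
\]
Hence
\begin{equation}\label{eq:UV}
2\theta\ip{Bp}{B(c+r')}=U(B)-V(B),
\end{equation}
where
\begin{align*}
U(B)&=(1-\eta)\,\Ex\|B(h_H+b\zeta)\|_2^2+(\eta+\delta)\,\Ex\|B(c+(b-1)\zeta')\|_2^2,\\
V(B)&=(1-\eta)b^2\,\Ex\|B(\zeta-\bar h)\|_2^2+\Ex\,Q\bigl(B(f-\bar h),\,B(\zeta'-\bar h)\bigr).
\end{align*}

\emph{Step 2: $V(A)\le(1+\delta_s)V(I)$.} It suffices to write $V(B)$ as a nonnegative combination of terms $\|Bv\|_2^2$, where the vectors $v$ are $s$-sparse and neither they nor the coefficients depend on $B$.

Suppose first that $b\ge2$, so that $\iota=0$. The vector $\zeta-\bar h$ is $s$-sparse, and so is every linear combination of $f-\bar h$ and $\zeta'-\bar h$. It is thus enough to show that $Q$ is positive semidefinite. Put $j=b-1$ and $\sigma=(1-\eta)/j$, so that $\delta R=j(1+\delta+\sigma)$. The coefficient of $v^2$ in $Q$ is positive, and
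\begin{align*}
\det Q&=\theta\eta\bigl[2(\eta+\delta)j(R-j)-\theta\eta R^2\bigr]\\
&=\frac{2\theta\eta j^2}{\delta(1+\delta)}\bigl[(1+\delta)(\eta+\delta)(1+\sigma)-\eta(1+\delta+\sigma)^2\bigr]
=\frac{2\theta\eta j^2\sigma}{\delta(1+\delta)}\bigl[(1+\delta)(\delta b-\eta)-\eta\sigma\bigr].
\end{align*}
If $\delta b\ge1$, the last bracket is at least $1-\eta-\eta\sigma\ge0$. If $\delta b<1$, then $\delta<1/2$, so $\iota=0$ forces $\delta s\ge2$ and $s\ge5$. Now \eqref{eq:blow} gives $\delta b\ge1-\delta+\delta\eta$, that is, $\delta b-\eta\ge(1-\delta)(1-\eta)$. The bracket is then at least $(1-\eta)(1-\delta^2-\eta/j)$. Here $1-\delta^2>3/4$. Also $\eta/j<3/4$: this is clear for $j\ge2$, and for $j=1$ it follows from \eqref{eq:blow}, which gives $\eta\le2-(1-\delta)s/2<3/4$. So $\det Q\ge0$.

Now suppose that $b=1$. Then $\delta R=1-\eta$, and \eqref{eq:balance} with $X\ge1$ gives $\eta\le\delta$. Expanding $\|B(f-\zeta)\|_2^2$ in terms of $B(f-\bar h)$ and $B(\zeta-\bar h)$, we find
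\begin{multline*}
(1+\delta)V(B)=2\eta(1-\eta)\,\Ex\|B(f-\zeta)\|_2^2\\
+(1+\delta-2\eta)\Bigl[(\delta-\eta)\|B(f-\bar h)\|_2^2+(1-\eta)\,\Ex\|B(\zeta-\bar h)\|_2^2\Bigr].
\end{multline*}
All coefficients are nonnegative. The vector $f-\zeta$ is $2$-sparse, and the other two are $s$-sparse.

\emph{Step 3: conclusion.} The vectors appearing in $U$ are $s$-sparse and have squared norm at most $K$. Thus $U(A)\ge(1-\delta_s)U(I)$ and $U(I)\le(1+\delta)K=2P$. Since $\ip p{c+r'}=P$, \eqref{eq:UV} with $B=I$ gives $V(I)=U(I)-2\theta P$. Using \eqref{eq:UV} with $B=A$ and Step 2, we obtain
\[
2\theta\ip{Ap}{A(c+r')}\ge2\theta(1+\delta_s)P-2\delta_sU(I)\ge2\theta P\Bigl(1+\delta_s-\frac{2\delta_s}\theta\Bigr)=2\theta P\Bigl(1-\frac{\delta_s}\delta\Bigr).\qedhere
\]
\end{proof}

\subsection{The error bound}

Let $r'=r$ if $\|r\|_1\le R$, and $r'=Rr/\|r\|_1$ otherwise. Put $r''=r-r'$ and $E'=E/\sqrt{(1-\delta)s}$. By Lemma~\ref{lem:key}(a), $\|r''\|_1\le E$ and $\|r''\|_\infty\le E/R$. By part (c),
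\begin{equation}\label{eq:r2}
\|r''\|_2\le E/\sqrt R\le2\sqrt\delta\,E' .
\end{equation}
Moreover $\|r''\|_\infty\le E/b$, by part (c) if $b\ge2$ and trivially if $b=1$. By (F2), $r''$ is therefore an average of $b$-sparse vectors of norm at most $E/\sqrt b$ that vanish on $\supp c$.

Write $p=h_H+\beta f$, where $\beta$ is $0$, $1$ or $\eta$ according to the case, so that $X+\beta^2\le P$. Since $|H|+b=s$ and $1+b\le s$, we may apply (F1) to $h_H$ and to $f$ separately. Together with \eqref{eq:blow}, this gives
\[
|\ip{Ap}{Ar''}|\le\delta_s(\sqrt X+\beta)\frac E{\sqrt b}\le\delta_s\sqrt{2P}\,\frac E{\sqrt b}\le2\delta_s\sqrt P\,E' .
\]
As $c+r'=h-r''$, Lemma~\ref{lem:key}(d) now yields
\[
\Bigl(1-\frac{\delta_s}\delta\Bigr)P\le\ip{Ap}{Ah}-\ip{Ap}{Ar''}\le\sqrt P\Bigl(\sqrt{1+\delta_s}\,\|Ah\|_2+2\delta_sE'\Bigr).
\]
Finally, $\|r'\|_2^2\le\|r'\|_1\le R$, so part (b) gives
\[
\|c+r'\|_2\le\sqrt{P/\delta}\le\frac{\sqrt\delta}{\delta-\delta_s}\Bigl(\sqrt{1+\delta_s}\,\|Ah\|_2+2\delta_sE'\Bigr).
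\]
Adding \eqref{eq:r2} proves \eqref{eq:goal}.\qed

\section{Proofs of the Remaining Results}\label{sec:rest}

\subsection{Proof of Theorem \ref{thm:converse}}

As in \cite{DG,CZ,TGV}, the matrix is a rescaled projection with a one-dimensional kernel. We read off the kernel vector from \eqref{eq:conj}.

Let $\lambda$ minimize $\Phi(\delta,\cdot)$ on $[0,\infty)$. Put $v_i=\lambda\w_i$ on $T_0$ and $v_i=-\lambda\w_i$ off $T_0$. The subdifferential of $\varphi$ at $v$ is $\theta$ times the set of maximizers in \eqref{eq:conj}. By the optimality of $\lambda$, we can therefore choose maximizers $u_i$ for the $v_i$ such that
\[
\Delta:=\sum_{i\in T_0}\w_iu_i-\sum_{i\notin T_0}\w_iu_i\ge0,\qquad\lambda\Delta=0 .
\]
It follows that $\sum_ig(u_i)=\Phi(\delta)-\theta\lambda\Delta=\Phi(\delta)$. Also $u_i\ge1$ on $T_0$.

A value $u_i\in(0,1)$ can occur only where $v_i=-1$. These indices lie outside $T_0$ and all have the same weight, and $g$ is linear on $[0,1]$. We may therefore redistribute their values, without changing $\Delta$ or $\sum_ig(u_i)$, so that at most one lies in $(0,1)$.

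The quantity $\theta u_i^2-(u_i^2-1)_+$ equals $g(u_i)$ if $u_i\notin(0,1)$, and is at least $g(u_i)-\theta/4$ otherwise. Hence, for every set $S$ with $|S|\le s$,
\[
\|u_S\|_2^2\le s+\sum_i(u_i^2-1)_+\le\Phi(\delta)-\frac\theta4+\sum_i(u_i^2-1)_+\le\theta\|u\|_2^2 .
\]
Note that $u\ne0$, since $\sum_ig(u_i)>0$. Let the rows of $A$ be an orthonormal basis of $u^\perp$ multiplied by $\sqrt{1+\delta}$. For an $s$-sparse unit vector $z$,
\[
\|Az\|_2^2=(1+\delta)\Bigl(1-\frac{\ip zu^2}{\|u\|_2^2}\Bigr)\in\bigl[(1+\delta)(1-\theta),\,1+\delta\bigr]=[1-\delta,\,1+\delta].
\]
Thus $\delta_s\le\delta$. The distinct vectors $x=u_{T_0}$ and $x'=-u_{T_0^c}$ satisfy $Ax=Ax'$, and $\|x'\|_{1,\w}\le\|x\|_{1,\w}$ because $\Delta\ge0$.\qed

\subsection{Proof of Corollary \ref{cor:two}}

For $\lambda\ge1$, the indices outside $T_0\cup\Tt$ contribute nothing to $\Phi(\delta,\lambda)$. So $\Phi(\delta,\lambda)\le kF(\delta,\lambda)$, with equality if $|T_0|=k$.

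(i) Let $k_0$ be the least positive integer with $\delta^*(t)>\min\{1/2,2/(tk_0)\}$, so that $k\ge k_0$. By the definition of $\delta^*(t)$, there is a $\delta$ with $t^*(\delta)\le t$ that exceeds both $\delta_{tk}$ and $\min\{1/2,2/(tk_0)\}$. Apply Theorem~\ref{thm:main} with this $\delta$, a minimizing $\lambda$, and $\iota=0$.

(ii) Take $|T_0|=k$. The left derivative of $\Phi(\delta,\cdot)$ at $1$ is at most $\theta\bigl(\frac k{1-\delta}-N+(1+\rho)k\bigr)\le0$. By convexity, $\Phi(\delta)=kt^*(\delta)$. Since $t^*(\delta)>t$, Theorem~\ref{thm:converse} applies as soon as $k(t^*(\delta)-t)\ge1/4$.\qed

\subsection{Proof of Proposition \ref{prop:compare}}

Put $q=\delta^2/(1-\delta^2)$. Because
\[
1+qv^2-\theta(1+v)=\frac{(1-\delta(1+v))^2}{1-\delta^2},
\]
we have $\varphi(v)\le1+qv^2$, with equality exactly when $v\ge(1-\delta)/\delta$. By convexity, $\varphi(\omega)+\varphi(-\omega)\le\varphi(1)+\varphi(-1)=\varphi(1)$. This inequality is strict if $\omega<1$ and $\delta>1/2$, since then $\varphi'(v)>\theta=\varphi'(-v)$ for $v$ just below $1$.

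(i) If $\omega=1$, then $F(\delta,1)=\varphi(1)\le1+q$. Let $\omega<1$, and put $n_1=\alpha\rho$, $n_2=(1-\alpha)\rho$, $n_3=1-\alpha\rho$ and $n_0=\min\{n_1,n_2\}$. Then $d=n_1+n_2+n_3-n_0$, and
\begin{align}
F(\delta,1)&\le(n_3+n_0)\varphi(1)+(n_1-n_0)\varphi(\omega)+(n_2-n_0)\varphi(-\omega)\label{eq:pair}\\
&\le d+q\bigl[n_3+n_0+\omega^2(n_1-n_0)+(1-\omega)^2(n_2-n_0)\bigr]\le d+q\gamma^2.\notag
\end{align}
For the last step, expand the square of $\gamma=\omega\sqrt{n_3+n_1}+(1-\omega)\sqrt{n_3+n_2}$ and use $\sqrt{(n_3+n_1)(n_3+n_2)}\ge n_3+n_0$.

(ii) Suppose that equality holds throughout this chain. We cannot have $n_2>n_1$, because $\varphi(-\omega)<1$. If $n_1>n_2$, the second step forces $\omega>0$. The third step then forces $n_3+n_2=0$, that is, $\alpha=\rho=1$. If $n_1=n_2>0$, the first step forces $\delta\le1/2$ and the second forces $\delta\ge1/2$. In this case $\alpha=1/2$, and $\delta_{\rm CLW}=1/2$ means $t=4/3$. Outside the stated exceptions we therefore have $\gamma>0$ and $F(\delta_{\rm CLW},1)<t$. The claim follows from the continuity of $F(\cdot,1)$.

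(iii) Assume \eqref{eq:CLW}. Take $\delta=\delta_{\rm CLW}$, or any $\delta$ close enough to $1$ if $\gamma=0$. By (i), $\Phi(\delta,1)\le s$. Since $s-dk$ is a positive integer and $\gamma^2\le d$, we have $\delta\ge s^{-1/2}\ge\min\{1/2,2/s\}$. So $\iota=0$.

Now assume \eqref{eq:FMSY}, so that $\gamma^2<a(1-\delta_s)$. Put $\delta=\max\{\delta_s,1/2\}$. It suffices to prove that $F(\delta,1)<1+a$, because we can then increase $\delta$ slightly. Note that $d-1\le(1-\alpha)\rho\le a$. By \eqref{eq:pair}, or directly if $\omega=1$,
\begin{equation}\label{eq:crude}
F(\delta,1)\le\varphi(1)+\theta(1-\omega)(d-1).
\end{equation}
If $\delta=1/2$, the right side is at most $\frac43+\frac23a<1+a$. Otherwise $\delta=\delta_s>1/2$, and $a>\gamma^2/(1-\delta)\ge2q\gamma^2$. If $d=1$, part (i) finishes the proof. Let $d>1$, so that $\gamma\ge1$. If $\omega\ge1/2$, then \eqref{eq:crude} gives $F(\delta,1)\le1+q+a/2<1+a$. If $\omega<1/2$, then $\gamma^2-1\ge(1-\omega)^2(d-1)\ge\frac12(1-\omega)(d-1)$, and \eqref{eq:crude} gives
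\[
F(\delta,1)\le1+q+2(\gamma^2-1)\le1+\frac{\gamma^2}{1-\delta}<1+a .
\]
This completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:opt}}

Write $F(\delta,\lambda)=\rho J(\lambda\omega)+(1-\alpha\rho)\varphi(\lambda)$, where $J(v)=\alpha\varphi(v)+(1-\alpha)\varphi(-v)$. Both $J$ and $\varphi$ are nondecreasing on $[1,\infty)$. Replacing $(\lambda,\omega)$ by $(1,\min\{1,\lambda\omega\})$ therefore does not increase $F$, and it remains to minimize the convex function $J$ on $[0,1]$. For $0<v<1$,
\[
J'(v)=\theta\Bigl(\alpha\max\Bigl\{1,\frac{\delta v}{1-\delta}\Bigr\}-(1-\alpha)\Bigr),
\]
which gives $\omega_{\rm opt}$. The minimum is smaller than $J(1)$ exactly when the left derivative of $J$ at $1$ is positive, that is, when $\alpha>1/2$ or $\alpha>1-\delta$.\qed

\begin{thebibliography}{99}
\bibitem{Donoho} D.~L. Donoho, ``Compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, pp.~1289--1306, 2006.
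\bibitem{CRT} E.~J. Cand\`es, J.~Romberg, and T.~Tao, ``Stable signal recovery from incomplete and inaccurate measurements,'' \emph{Comm. Pure Appl. Math.}, vol.~59, pp.~1207--1223, 2006.
\bibitem{CZ} T.~T. Cai and A.~Zhang, ``Sparse representation of a polytope and recovery of sparse signals and low-rank matrices,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~122--132, 2014.
\bibitem{ZL} R.~Zhang and S.~Li, ``A proof of conjecture on restricted isometry property constants $\delta_{tk}$ $(0<t<4/3)$,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, pp.~1699--1705, 2018.
\bibitem{FMSY} M.~P. Friedlander, H.~Mansour, R.~Saab, and \"O.~Y{\i}lmaz, ``Recovering compressively sampled signals using partial support information,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, pp.~1122--1134, 2012; arXiv:1010.4612.
\bibitem{Borries} R.~von Borries, C.~J. Miosso, and C.~Potes, ``Compressed sensing using prior information,'' in \emph{Proc. IEEE CAMSAP}, 2007.
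\bibitem{VL} N.~Vaswani and W.~Lu, ``Modified-CS: Modifying compressive sensing for problems with partially known support,'' \emph{IEEE Trans. Signal Process.}, vol.~58, pp.~4595--4607, 2010.
\bibitem{KXAH} M.~A. Khajehnejad, W.~Xu, A.~S. Avestimehr, and B.~Hassibi, ``Weighted $\ell_1$ minimization for sparse recovery with prior information,'' in \emph{Proc. IEEE ISIT}, 2009, pp.~483--487.
\bibitem{CLW} W.~Chen, Y.~Li, and G.~Wu, ``Recovery of signals under the high order RIP condition via prior support information,'' \emph{Signal Process.}, vol.~153, pp.~83--94, 2018. Statements are quoted from the preprint by W.~Chen and Y.~Li, arXiv:1603.03464.
\bibitem{GCN20} H.~Ge, W.~Chen, and M.~K. Ng, ``New RIP bounds for recovery of sparse signals with partial support information via weighted $\ell_p$-minimization,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.
\bibitem{GCN24} H.~Ge, W.~Chen, and M.~K. Ng, ``Uniform RIP bounds for recovery of signals with partial support information by weighted $\ell_p$-minimization,'' \emph{CSIAM Trans. Appl. Math.}, vol.~5, pp.~18--57, 2024.
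\bibitem{GCN21} H.~Ge, W.~Chen, and M.~K. Ng, ``On recovery of sparse signals with prior support information via weighted $\ell_p$-minimization,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021.
\bibitem{CL} W.~Chen and Y.~Li, ``Recovery of signals under the condition on RIC and ROC via prior support information,'' arXiv:1603.03465.
\bibitem{NSW} D.~Needell, R.~Saab, and T.~Woolf, ``Weighted $\ell_1$-minimization for sparse recovery under arbitrary prior information,'' arXiv:1606.01295.
\bibitem{MS} H.~Mansour and R.~Saab, ``Recovery analysis for weighted $\ell_1$-minimization using a null space property,'' arXiv:1412.1565.
\bibitem{Flinth} A.~Flinth, ``Optimal choice of weights for sparse recovery with prior information,'' arXiv:1506.09054.
\bibitem{TGV} Y.~Traonmilin, R.~Gribonval, and S.~Vaiter, ``A theory of optimal convex regularization for low-dimensional recovery,'' arXiv:2112.03540.
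\bibitem{RYZ} R.~Y. Zhang, ``Sharp restricted isometry thresholds for global minima of rank-restricted matrix LASSO,'' arXiv:2608.29018.
\bibitem{XX} G.~Xu and Z.~Xu, ``On the $\ell_1$-norm invariant convex $k$-sparse decomposition of signals,'' \emph{J. Oper. Res. Soc. China}, vol.~1, pp.~537--541, 2013.
\bibitem{DG} M.~E. Davies and R.~Gribonval, ``Restricted isometry constants where $\ell^p$ sparse recovery can fail for $0<p\le1$,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, pp.~2203--2214, 2009.
\end{thebibliography}

\end{document}
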